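\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Pks}{\mathcal{P}_{k,s}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\begin{document}

\title[The extended rainbow Erd\H{o}s-Rothschild problem]{A solution of the extended rainbow Erd\H{o}s-Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $r$-edge-colorings of a graph in which every copy of $K_k$ receives fewer than $s$ colors. For all $k\ge 3$, $2\le s\le\binom k2$, $r\ge2$ and $n\ge n_0(k)$, we determine the $n$-vertex graph with the most such colorings. It is unique: it is $K_n$ if $r$ is below an explicit threshold $r^*(k,s)$, and the Tur\'an graph $T_{k-1}(n)$ otherwise. This answers a question of Hoppen, Lefmann and Nolibos. For colorings with no rainbow $K_k$, the threshold is $\lceil(\binom k2-1)^{(k-1)/(k-2)}\rceil$ if $k\le14$, and $\lfloor3^{(k-1)/3}\rfloor+1$ if $k\ge15$.
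\end{abstract}

\maketitle

\section{Introduction}

Let $\ex(n,K_k)$ be the largest number of edges in an $n$-vertex graph with no copy of $K_k$. Tur\'an~\cite{turan} proved that it is attained only by the complete $(k-1)$-partite graph $T_{k-1}(n)$ whose classes are as equal as possible.

By an $r$-coloring of a graph $G$ we mean any map from $E(G)$ to $[r]=\{1,\dots,r\}$. Erd\H{o}s and Rothschild~\cite{Erd74} asked which $n$-vertex graphs have the most colorings with no monochromatic $K_k$. For large $n$ the answer is $T_{k-1}(n)$ when $r\in\{2,3\}$, by work of Yuster~\cite{yuster} and of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. For $r\ge4$ only a few cases are solved; see~\cite{PS,PSY}. Other forbidden color patterns were introduced by Balogh~\cite{Bal06} and by Benevides, Hoppen and Sampaio~\cite{BHS}, and a general framework for them was developed by Gupta, Pehova, Powierski and Staden~\cite{GPPS}.

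We study the problem posed by Hoppen, Lefmann and Nolibos~\cite{HLN}. Let $k\ge3$ and $2\le s\le\binom k2$. A coloring is \emph{$\Pks$-free} if fewer than $s$ colors appear on each copy of $K_k$. Write $\mathcal C_{r,\Pks}(G)$ for the set of $\Pks$-free $r$-colorings of $G$, and put
\[
c_{r,\Pks}(n)=\max\{|\mathcal C_{r,\Pks}(G)|\colon |V(G)|=n\}.
\]
Graphs that attain this maximum are \emph{$(r,\Pks)$-extremal}. The case $s=\binom k2$, in which only rainbow copies of $K_k$ are forbidden, is the \emph{rainbow Erd\H{o}s-Rothschild problem}.

The following was known for large $n$. For rainbow triangles, $K_n$ is extremal if $r\le3$ and $T_2(n)$ is extremal if $r\ge4$, as shown by Balogh and Li~\cite{BL19}; see also~\cite{BBH}. For rainbow $K_k$, Hoppen, Lefmann and Odermann~\cite{HLO} proved that $T_{k-1}(n)$ is the unique extremal graph when $r\ge\binom k2^{8k-4}$. The main theorem of~\cite{HLN} gives this conclusion for every $s$ and all $r\ge r_0(k,s)$, for an explicit function with $r_0(k,\binom k2)\le(k^2/4)^{4k}$. That bound is sharp when $s\le 3$, when $k$ is large in terms of $s$, and for some further pairs. H\`an, Hoppen, M\"uller and Schmidt~\cite{HHMS} lowered $r_0(4,6)=5434$ to the optimal value $12$, confirming a conjecture from~\cite{GPPS}. In the other direction, colorings with $s-1$ colors show that $K_n$ beats $T_{k-1}(n)$ if $r<(s-1)^{(k-1)/(k-2)}$.

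Question~1 of~\cite{HLN} asks whether, for every pair $(k,s)$, a single threshold separates the values of $r$ for which $K_n$ is the unique extremal graph from those for which $T_{k-1}(n)$ is. We prove that it does, and we find the threshold $r^*(k,s)$. Its definition is given in the next subsection.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $n_0=n_0(k)$ such that the following holds for all $2\le s\le\binom k2$, $r\ge2$ and $n\ge n_0$. Up to isomorphism there is exactly one $(r,\Pks)$-extremal graph on $n$ vertices. It is $K_n$ if $r<r^*(k,s)$, and it is $T_{k-1}(n)$ if $r\ge r^*(k,s)$.
\end{theorem}

Note that $n_0$ does not depend on $r$. For small $k$ the threshold agrees with the lower bound mentioned above. In the rainbow problem this stops at $k=15$, and the threshold grows exponentially from then on.

\begin{corollary}\label{cor:values}
If $k\le14$ and $s\ge3$, then $r^*(k,s)=\lceil(s-1)^{(k-1)/(k-2)}\rceil$. If $k\ge15$, then $r^*\big(k,\binom k2\big)=\lfloor3^{(k-1)/3}\rfloor+1$.
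\end{corollary}

\subsection{The function $r^*(k,s)$ and the typical colorings}

Let
\[
t_j=\max\{0,\,s-1-\ex(k,K_{j+1})\}\quad(j\in[k-1]),\qquad J=\{j\colon t_j\ge2\}.
\]
Thus $t_1=s-1$, $t_{k-1}=0$ and $J\subseteq[k-2]$. We define $r^*(k,s)$ as the least integer $r\ge2$ such that, for every $j\in J$,
\begin{equation}\label{eq:rstar}
r>t_j^{\frac{k-1}{k-1-j}},\qquad\text{or}\qquad r=t_j^{\frac{k-1}{k-1-j}}\ \text{ and }\ t_j\ge j^2 .
\end{equation}
In particular $r^*(k,s)\ge s$. Table~\ref{tab} lists the values in the rainbow case. For comparison, the bounds of~\cite{HLN} for $k=5$ and $k=6$ are $218896$ and about $1.4\cdot10^{12}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccccccccccc|}\hline
$k$&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
$r^*$&4&12&19&28&37&47&59&71&85&99&115&131&169&244\\\hline
\end{tabular}
\medskip
\caption{The threshold $r^*(k,\binom k2)$.}\label{tab}
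\end{table}

The definition comes from the following construction. Let $r\ge s$ and $j\in J\cup\{k-1\}$. A \emph{$j$-frame} on a set $V$ is a tuple $\Phi=(V_1,\dots,V_j;C)$, where the classes $V_l$ partition $V$ and $C$ is a set of $t_j$ colors. In a colored graph on $V$, an edge is \emph{wrong} if it lies inside a class and its color is not in $C$. The coloring \emph{follows} $\Phi$ if no edge is wrong. Such a coloring is $\Pks$-free. Indeed, if $j\in J$, then a copy of $K_k$ has at most $\ex(k,K_{j+1})+t_j=s-1$ colors, and if $j=k-1$, then the graph is $(k-1)$-partite. In the rainbow case this construction was used by Cao, Lu and Zhang~\cite{CLZ} to bound the number of colorings of $K_n$ from below.

With natural logarithms, set
\begin{equation}\label{eq:delta}
\delta=\min_{j\in J\cup\{k-1\}}\ \frac1j\log\frac{r}{\max\{t_j,1\}}>0,\qquad\Lambda=re^{-\delta}.
\end{equation}
Let $J^*$ be the set of indices attaining the minimum, and call a $j$-frame \emph{optimal} if $j\in J^*$. Put $Z_{k-1}(n)=r^{\ex(n,K_k)}$ and, for $j\in J$,
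\[
Z_j(n)=\frac1{j!}\binom r{t_j}\sum_{n_1+\dots+n_j=n}\binom n{n_1,\dots,n_j}\,r^{\sum_{h<l}n_hn_l}\,t_j^{\sum_l\binom{n_l}2}.
\]
Our proof also counts the colorings of the extremal graph and describes almost all of them.

\begin{theorem}\label{thm:count}
Fix $k\ge3$, $2\le s\le\binom k2$ and $r\ge s$. Then
\[
c_{r,\Pks}(n)=(1+o(1))\sum_{j\in J^*}Z_j(n).
\]
Moreover, every $n$-vertex graph has at most $e^{-\Omega(n)}c_{r,\Pks}(n)$ $\Pks$-free $r$-colorings that follow no optimal frame.
\end{theorem}

Both theorems are deduced from a stability result.

\begin{theorem}\label{thm:stab}
Fix $k\ge3$, $2\le s\le\binom k2$ and $r\ge s$. For every $\eta>0$ there is $\gamma>0$ such that the following holds for all large $n$ and all $n$-vertex graphs $G$. With at most $\Lambda^{n^2/2}e^{-\gamma n^2}$ exceptions, each $\Pks$-free $r$-coloring of $G$ has at most $\eta n^2$ wrong edges with respect to some optimal frame.
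\end{theorem}

The general scheme of regularity, stability and an exact step goes back to~\cite{ABKS}, and the reduction to an optimization problem on lists of colors follows~\cite{PSY,PS,GPPS}. We solve that problem by building a clique greedily and checking Hall's condition. Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} used an argument of this kind for the sum of the list sizes. The main new ingredient is Lemma~\ref{lem:ineq}, which shows that the greedy procedure loses nothing for their product.

Section~\ref{sec:prelim} collects our tools. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}, Theorems~\ref{thm:main} and~\ref{thm:count} in Section~\ref{sec:main}, and Corollary~\ref{cor:values} in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $k$, $s$ and $r\ge s$ are fixed, and implicit constants may depend on them but not on the graph. We call $\Pks$-free colorings \emph{valid}. Write $x_+=\max\{x,0\}$ and
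\[
d=\binom k2-s+1\ge1,\qquad A(k,j)=\binom k2-\ex(k,K_{j+1}).
\]
Then $t_j=A(k,j)-d$ for $j\in J$. Building the Tur\'an graph one vertex at a time gives
\begin{equation}\label{eq:A}
A(k,j)=\sum_{i=1}^{k-1}\lfloor i/j\rfloor=\sum_{m\ge1}(k-mj)_+ .
\end{equation}

For $0<x\le1/2$ let $\psi(x)=-x\log x-(1-x)\log(1-x)+x\log r$. This function is increasing and tends to $0$ with $x$. By the usual entropy bound, there are at most $e^{\psi(x)N}$ ways to choose at most $xN$ out of $N$ objects and give each of them one of $r$ colors.

\subsection{Lists of colors}

A \emph{list} is a possibly empty set $L\subseteq[r]$, and its \emph{cost} is
\[
\omega(L)=\log\frac r{\max\{|L|,1\}}.
\]
Only $[r]$ has cost $0$. If $j\in J^*$, then a list of size $t_j$ has cost $j\delta$. An assignment of lists to the edges of $K_k$ is \emph{rich} if one can select a color from every list so that at least $s$ different colors are selected. For a set $F$ of edges, $L(F)$ denotes the union of their lists.

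\begin{lemma}\label{lem:hall}
If an assignment of nonempty lists is not rich, then some set $F$ of edges satisfies $|F|\ge|L(F)|+d$.
\end{lemma}

\begin{proof}
Otherwise, by the defect form of Hall's theorem, at least $\binom k2-(d-1)=s$ edges can be given distinct colors from their lists.
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $j\in J\cup\{k-1\}$ and split the vertices of $K_k$ into $j$ classes as equally as possible. Give the list $[r]$ to each edge between different classes. Suppose that the edges inside classes have nonempty lists, that at most one of these lists has size less than $t_j$, and that their union has size greater than $t_j$. Then the assignment is rich.
\end{lemma}

\begin{proof}
If not, take $F$ from Lemma~\ref{lem:hall}. It is nonempty, so $|F|\ge2$. As $r+d>\binom k2$, all edges of $F$ lie inside classes. Hence $A(k,j)\ge2$, so $j\in J$. Some edge of $F$ has a list of size at least $t_j$, and thus
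\[
t_j+d=A(k,j)\ge|F|\ge|L(F)|+d\ge t_j+d.
\]
So $F$ consists of all edges inside classes and $|L(F)|=t_j$, a contradiction.
\end{proof}

\subsection{Regularity Lemma}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if its edge density changes by less than $\eps$ on passing to subsets of sizes at least $\eps|X|$ and $\eps|Y|$. We use two standard results; see~\cite{KS} or~\cite[Section~2]{HLN}.
\begin{itemize}
\item[(R)] For every $\eps>0$ there is $M$ such that every $r$-colored graph with more than $M$ vertices has a partition into $m$ parts, with $1/\eps\le m\le M$ and sizes differing by at most one, for which in each color at most $\eps\binom m2$ pairs of parts are not $\eps$-regular.
\item[(E)] For every $\theta>0$ and all small enough $\eps>0$, if $k$ large disjoint sets are pairwise $\eps$-regular with density at least $\theta$, then there is a copy of $K_k$ with one vertex in each set.
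\end{itemize}

A \emph{template} $H$ on $[m]$ consists of lists $L(u,v)=L(v,u)$ for $u,v\in[m]$, with $L(v,v)=\emptyset$. Every sequence $v_1,\dots,v_k$ of vertices, repetitions allowed, defines a list assignment on $K_k$. The template is \emph{safe} if none of these assignments is rich. We write
\[
\omega(u,v)=\omega(L(u,v)),\qquad\omega(v)=\sum_{u\in[m]}\omega(u,v),\qquad\omega(H)=\sum_{v\in[m]}\omega(v).
\]
Note that
\begin{equation}\label{eq:prod}
\prod_{u<v}\max\{|L(u,v)|,1\}=\exp\big(\tfrac12(m^2\log r-\omega(H))\big).
\end{equation}

\begin{lemma}\label{lem:reg}
For all $\theta>0$ and $m_0$ there is $M$ such that the following holds for large $n$. For every valid coloring of an $n$-vertex graph, there are a partition into parts $X_1,\dots,X_m$ of size at most $\lceil n/m\rceil$, with $m_0\le m\le M$, and a safe template on $[m]$, such that all but at most $\theta n^2$ edges join some $X_u$ to some $X_v$ in a color from $L(u,v)$.
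\end{lemma}

\begin{proof}
Apply (R) with a small $\eps$. If $(X_u,X_v)$ is $\eps$-regular in all colors, let $L(u,v)$ be the set of colors of density at least $\theta/r$ in this pair. Otherwise let $L(u,v)=\emptyset$. At most $(\eps+r\eps+\theta/2)n^2\le\theta n^2$ edges are not accounted for. By (E), a rich assignment would give a copy of $K_k$ with at least $s$ colors.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

\subsection{An inequality}

For real $y\ge1$ define
\[
f(y)=re^{-\delta y},\qquad N(y)=\sum_{i=1}^{k-1}\lfloor i/y\rfloor .
\]
By~\eqref{eq:delta},
\begin{equation}\label{eq:f}
f(k-1)\ge1\qquad\text{and}\qquad f(j)\ge A(k,j)-d\quad\text{for all }j\in[k-1].
\end{equation}
Indeed, for $j\notin J$ we have $A(k,j)-d\le1\le f(k-1)\le f(j)$. So $N\le f+d$ at the integers. We show that the inequality is strict everywhere else.

\begin{lemma}\label{lem:ineq}
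If $y>1$ is not an integer, then $N(y)<f(y)+d$.
\end{lemma}

\begin{proof}
We may assume that $y<k-1$, since otherwise $N(y)=0$. Write $y=j+\mu$ with $j\in[k-2]$ and $0<\mu<1$, and put
\[
\ell=k-1-j,\qquad q=\Big\lfloor\frac{k-1}j\Big\rfloor,\qquad p=\Big\lfloor\frac k{j+1}\Big\rfloor\le q,\qquad a_m=k-mj\quad(m\in[q]).
\]
We first prove that
\begin{equation}\label{eq:gain}
N(y)\le(1-\mu)A(k,j)+\mu A(k,j+1)-q\mu(1-\mu).
\end{equation}
The number $N(y)$ counts the pairs $(m,i)$ of positive integers with $my\le i\le k-1$, so $N(y)=\sum_{m=1}^q(a_m-\lceil m\mu\rceil)_+$. By~\eqref{eq:A}, we have to show that the numbers
\[
\Delta_m=(1-\mu)a_m+\mu(a_m-m)_+-(a_m-\lceil m\mu\rceil)_+\qquad(m\in[q])
\]
add up to at least $q\mu(1-\mu)$.

If $m\le p$, then $a_m\ge m$ and $\Delta_m=\lceil m\mu\rceil-m\mu\ge0$. Exactly $\lceil p\mu\rceil$ values $m\in[p]$ satisfy $\lceil m\mu\rceil>\lceil(m-1)\mu\rceil$, and each of them has $\Delta_m\ge1-\mu$. Hence $\Delta_1+\dots+\Delta_p\ge p\mu(1-\mu)$. If $m>p$, then $1\le a_m\le m-1$, and so
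\[
\Delta_m=\min\{(1-\mu)a_m,\ \lceil m\mu\rceil-\mu a_m\}\ge\min\{1-\mu,\mu\}\ge\mu(1-\mu).
\]
This proves~\eqref{eq:gain}.

Now suppose that $f(y)\le N(y)-d$, and let $T=A(k,j)-d$. By~\eqref{eq:f} and~\eqref{eq:gain} we have $1<f(y)<T$. Define $\varphi(z)=Te^{-\lambda z}$, where $\lambda>0$ is chosen so that $\varphi(\mu)=f(y)$. Since $T\le f(j)$, we have $\lambda\le\delta$. Therefore $\varphi(z)\ge f(j+z)$ for $z\ge\mu$, and~\eqref{eq:f} gives
\[
\varphi(1)\ge A(k,j+1)-d,\qquad\varphi(\ell)\ge1.
\]
As $\varphi''\le T\lambda^2$ on $[0,1]$, the error bound for linear interpolation yields
\begin{align*}
N(y)-d\ge\varphi(\mu)&\ge(1-\mu)\varphi(0)+\mu\varphi(1)-\tfrac12\mu(1-\mu)T\lambda^2\\
&\ge N(y)-d+\mu(1-\mu)\big(q-\tfrac12T\lambda^2\big),
\end{align*}
where the last step uses~\eqref{eq:gain}. Thus $T\lambda^2\ge2q$. Also $\lambda\ell\le\log T$, because $\varphi(\ell)\ge1$. Hence
\begin{equation}\label{eq:T}
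T\log^2T\ge2q\ell^2 .
\end{equation}

The $a_m$ are $q$ distinct positive integers with sum $A(k,j)$, and the largest is $\ell+1$. As $d\ge1$, it follows that $T\le q\ell$ and $T\le\ell(\ell+3)/2$. The first bound and~\eqref{eq:T} give $\log^2T\ge2\ell$. The second bound rules this out. For $\ell=1,2,3,4$ it gives $T\le2,5,9,14$, so that $\log^2T<0.5,\,2.6,\,4.9,\,7$, respectively. For $\ell\ge5$ it gives $T\le\frac45\ell^2$, and the inequality $\log T\le\frac4eT^{1/4}$ yields $\log^2T\le\frac{16}{e^2}\sqrt{4/5}\,\ell<1.94\,\ell$.
\end{proof}

\subsection{Building a clique greedily}

Consider a list assignment on the complete graph with vertex set $[k]$. For $i\in[k-1]$, \emph{step $i$} is the set of the $i$ edges joining $i+1$ to $[i]$, and its cost is the total cost of their lists. Step $i$ is \emph{cheap} if it costs at most $i\delta$. It is \emph{tight} if $i\in J^*$, one of its lists has size exactly $t_i$, and all its other lists equal $[r]$. If step $i$ is tight, then it costs exactly $i\delta$.

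\begin{lemma}\label{lem:greedy}
If all steps are cheap and no step is tight, then the assignment is rich.
\end{lemma}

\begin{proof}
Suppose that all steps are cheap. If step $i$ contains an empty list, then $\log r\le i\delta\le(k-1)\delta\le\log r$. So $i=k-1\in J^*$, and this step is tight.

Suppose then that all lists are nonempty and that the assignment is not rich. Take $F$ from Lemma~\ref{lem:hall} and let $t=|L(F)|$. Since $1\le t\le\binom k2-d\le f(1)$, there is $y\ge1$ with $f(y)=t$. Every edge of $F$ costs at least $\log(r/t)=y\delta$, so step $i$ contains at most $\lfloor i/y\rfloor$ edges of $F$. Therefore
\begin{equation}\label{eq:chain}
N(y)\ge|F|\ge f(y)+d\ge2.
\end{equation}
By Lemma~\ref{lem:ineq}, $y$ is an integer $j$, and $j\le k-2$ because $N(j)\ge2$. By~\eqref{eq:f}, the first two inequalities in~\eqref{eq:chain} are equalities. In particular $A(k,j)-d=f(j)>f(k-1)\ge1$, so $j\in J^*$ and $t=t_j$. Moreover, step $j$ contains an edge of $F$. This edge alone costs at least $j\delta$, so step $j$ is tight.
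\end{proof}

\subsection{Templates of small cost}

The next proof uses the weighting argument of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:turan}
Every safe template $H$ on $[m]$ satisfies $\omega(H)\ge\delta m^2$.
\end{lemma}

\begin{proof}
Let the probability vector $x$ minimize $Q(x)=\sum_{u,v}\omega(u,v)x_ux_v$, and suppose that $Q(x)<\delta$. By minimality, $\sum_v\omega(u,v)x_v=Q(x)$ for every $u$ in the support of $x$. Given $v_1,\dots,v_i$ in the support, averaging with respect to $x$ gives a vertex $v_{i+1}$ in the support with $\sum_{l\le i}\omega(v_l,v_{i+1})<i\delta$. The sequence $v_1,\dots,v_k$ obtained in this way is rich by Lemma~\ref{lem:greedy}, a contradiction. So $\omega(H)/m^2\ge Q(x)\ge\delta$.
\end{proof}

\begin{lemma}\label{lem:tstab}
For every $\eta>0$ there are $\gamma>0$ and $m_0$ with the following property. If $H$ is a safe template on $[m]$ with $m\ge m_0$ and $\omega(H)\le(\delta+\gamma)m^2$, then there is an optimal frame $(U_1,\dots,U_j;C)$ on $[m]$ such that $L(u,v)\subseteq C$ for all but at most $\eta m^2$ pairs inside its classes.
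\end{lemma}

\begin{proof}
It suffices to consider a sequence of safe templates with $m\to\infty$ and $\omega(H)\le(\delta+o(1))m^2$, and to find frames with $o(m^2)$ exceptional pairs. We may disregard $o(m)$ vertices, since they can be added to any class at the end.

For fixed $\beta>0$, only $o(m)$ vertices have $\omega(v)>(\delta+\beta)m$. Otherwise we could delete $b$ such vertices, with $b=\Omega(m)$ and $b\log r\le\beta m$. This would leave total cost at most
\[
\omega(H)-2b(\delta+\beta)m+b^2\log r\le\delta(m-b)^2-\beta bm+o(m^2),
\]
contrary to Lemma~\ref{lem:turan}. After deleting $o(m)$ vertices, we may thus assume that
\begin{equation}\label{eq:deg}
\omega(v)\le(\delta+o(1))m\qquad\text{for all }v.
\end{equation}

Call a sequence of at most $k$ vertices \emph{loose} if all its steps are cheap and none is tight. A single vertex is loose, and by Lemma~\ref{lem:greedy} no loose sequence has length $k$. Let $v_1,\dots,v_j$ be a longest loose sequence. By~\eqref{eq:deg}, the function $v\mapsto\sum_{l\le j}\omega(v_l,v)$ has average at most $j\delta+o(1)$. Its values lie in a finite set that depends only on $k$ and $r$, so some value is at most $j\delta$. By maximality, every $v$ with value at most $j\delta$ gives a tight step. Hence $j\in J^*$ and no value is less than $j\delta$. It follows that all but $o(m)$ vertices have value exactly $j\delta$, and therefore lie in one of the disjoint sets
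\[
U_l=\{u\colon|L(v_l,u)|=t_j\text{ and }L(v_h,u)=[r]\text{ for all }h\ne l\}\qquad(l\in[j]).
\]
Since $j\delta|U_l|\le\omega(v_l)$, inequality~\eqref{eq:deg} shows that $|U_l|=(1/j+o(1))m$ for every $l$.

Let $u,w\in U_l$. Replacing $v_l$ by $u$ in the sequence turns all lists at this position into $[r]$. Each step either keeps its lists or becomes strictly cheaper, so the new sequence is loose. If $|L(u,w)|>t_j$, then appending $w$ gives a longer loose sequence. Hence $|L(u,w)|\le t_j$. For $j=k-1$ this completes the proof.

Let $j\in J$. The ordered pairs inside classes cost at least $j\delta$ each, so together they contribute at least $(\delta-o(1))m^2$ to $\omega(H)$. Consequently, apart from $o(m^2)$ pairs, the lists inside classes have size $t_j$ and the lists between classes equal $[r]$.

Choose $u_1,\dots,u_{3k}$ independently, where $u_i$ is uniform in the class $U_l$ with $l\equiv i\pmod j$. With probability $1-o(1)$, all pairs among them have lists as just described. Assume that this happens. Any $k$ consecutive terms are spread over the classes as equally as possible, so by Lemma~\ref{lem:balanced} their pairs inside classes all have the same list. As $j+2\le k$, we get $L(u_i,u_{i+j})=L(u_{i+1},u_{i+j+1})$ for all $i$.

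Now fix values of $u_1$ and $u_{1+j}$ for which the above event has conditional probability $1-o(1)$, and set $C=L(u_1,u_{1+j})$. The pairs $(u_i,u_{i+j})$ with $j+2\le i\le2j+1$ are independent of $(u_1,u_{1+j})$, and there is one in each class. So all but $o(m^2)$ pairs inside classes have list $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $\gamma_0$ and $m_0$ from Lemma~\ref{lem:tstab} applied with $\eta/4$. Choose $\theta<\eta/2$ with $\psi(\theta)<\gamma_0/4$, and apply Lemma~\ref{lem:reg} to each valid coloring of $G$.

If the resulting template satisfies $\omega(H)\le(\delta+\gamma_0)m^2$, then Lemma~\ref{lem:tstab} gives an optimal frame on $[m]$. Replacing each $u$ by $X_u$, we get an optimal frame on $V(G)$ with at most $\theta n^2+\frac\eta4m^2\lceil n/m\rceil^2\le\eta n^2$ wrong edges.

By~\eqref{eq:prod}, a given partition and a given template with $\omega(H)>(\delta+\gamma_0)m^2$ arise from at most
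\[
e^{\psi(\theta)n^2}\exp\big(\tfrac12(m^2\log r-\omega(H))\lceil n/m\rceil^2\big)\le\Lambda^{n^2/2}e^{-\gamma_0n^2/4+O(n)}
\]
colorings. There are $e^{O(n)}$ partitions and templates, so we may take $\gamma=\gamma_0/5$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:main}

\subsection{Colorings that follow a frame}

Let $\Phi=(V_1,\dots,V_j;C)$ be a frame on $n$ vertices and let $n_l=|V_l|$. Put $P(h,l)=C$ if $h=l$, and $P(h,l)=[r]$ otherwise. We call $P(h,l)$ the \emph{palette} of each pair of vertices with one end in $V_h$ and the other in $V_l$. Let $W(\Phi)$ be the product of $\max\{|P|,1\}$ over all pairs of vertices, where $P$ is the palette of the pair. If $\Phi$ is optimal, then
\begin{equation}\label{eq:W}
W(\Phi)=\Lambda^{n^2/2}\,\max\{t_j,1\}^{-n/2}\exp\Big(-\frac{j\delta}2\sum_{l=1}^j\big(n_l-\tfrac nj\big)^2\Big).
\end{equation}
For $j\in J$, the sum of $W(\Phi)$ over all $j$-frames is $j!\,Z_j(n)$. The last factor in~\eqref{eq:W} has a bounded sum over $(n_1,\dots,n_j)$, so Stirling's formula gives
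\begin{equation}\label{eq:Z}
Z_j(n)=\begin{cases}\Theta\big(\Lambda^{n^2/2}\,(j/\sqrt{t_j})^{n}\,n^{-(j-1)/2}\big)&\text{if }j\in J^*\cap J,\\[2pt]
\Theta\big(\Lambda^{n^2/2}\big)&\text{if }j=k-1\in J^*.\end{cases}
\end{equation}
Write $Z(n)=\sum_{j\in J^*}Z_j(n)$. Let $B(G)$ be the number of colorings of $G$ that follow a $j$-frame for some $j\in J^*\cap J$.

\begin{lemma}\label{lem:B}
We have $B(K_n)=(1+o(1))\sum_{j\in J^*\cap J}Z_j(n)$, and $B(G)\le B(K_n)/2$ for every other $n$-vertex graph $G$.
\end{lemma}

\begin{proof}
A coloring counted by $B(G)$ extends in at least two ways to a coloring of $K_n$ that follows the same frame. This gives the second statement.

By~\eqref{eq:W}, frames with a class of size less than $n/(2j)$ contribute a negligible amount to the first statement. Fix any other $j$-frame $\Phi$, and choose uniformly a coloring of $K_n$ that follows it. It suffices to show that, with probability $1-o(1)$, this coloring follows no $j'$-frame $\Phi'=(V_1',\dots,V'_{j'};C')$ with $j'\in J$ except for the reorderings of $\Phi$.

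Let $x$ be the number of pairs whose palette in $\Phi$ is not contained in their palette in $\Phi'$. The coloring follows $\Phi'$ with probability at most $(1-1/r)^x$. There are $e^{O(n)}$ frames, so those with $x\ge n^{3/2}$ can be ignored.

Let $x<n^{3/2}$. Since $\Omega(n^2)$ pairs lie inside a class of both frames, we have $C\subseteq C'$, and so $j'\le j$. Every pair that is separated by $\Phi$ but not by $\Phi'$ is counted by $x$. Hence each class of $\Phi'$ lies in a class of $\Phi$, up to $o(n)$ vertices. This forces $j'=j$ and $C'=C$, and after reordering, the two frames differ in the position of $b=o(n)$ vertices. A vertex of $V_l'\setminus V_l$ forms a pair counted by $x$ with every vertex of $V_l'\cap V_l$, so $x\ge bn/(3j)$. Finally, $\sum_{b\ge1}(jn)^b(1-1/r)^{bn/(3j)}=o(1)$.
\end{proof}

\subsection{Colorings that are close to a frame}

Choose $0<\eps_0\le r^{-2}$ such that, for each $j\in J^*$, any sum of at most $k$ list costs that exceeds $j\delta$ is at least $j\delta+\eps_0$. Let $\xi=\eps_0/(2k)$, and let $\alpha>0$ be sufficiently small in terms of $k$, $r$ and $\xi$. Choose $0<\kappa<1/2$ with $\psi(\kappa)<1/(2r)$, and put $\sigma=\kappa^k\alpha/(2k^2)$. Finally, let $\eta>0$ be sufficiently small in terms of all these constants.

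Fix a graph $G$ on $n$ vertices, where $n$ is large, and fix an ordering of the optimal frames on $V(G)$. For a valid coloring $\chi$, let $\Phi(\chi)$ be the first optimal frame with the least number of wrong edges. For a $(k-1)$-frame the wrong edges do not depend on $\chi$, so \emph{at most one $(k-1)$-frame occurs as $\Phi(\chi)$}. We call $\chi$ \emph{typical} if the following hold for $\Phi(\chi)=(V_1,\dots,V_j;C)$.
\begin{itemize}
\item[(T1)] At most $\eta n^2$ edges are wrong.
\item[(T2)] $|n_l-n/j|\le\alpha n$ for all $l\in[j]$.
\item[(T3)] For all $h,l\in[j]$, all $c\in P(h,l)$ and all disjoint sets $X\subseteq V_h$ and $Y\subseteq V_l$ of size at least $\sigma n$, at least $\kappa|X||Y|$ edges between $X$ and $Y$ have color $c$.
\end{itemize}

\begin{lemma}\label{lem:typical}
At most $\Lambda^{n^2/2}e^{-\Omega(n^2)}$ valid colorings of $G$ are not typical.
\end{lemma}

\begin{proof}
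Theorem~\ref{thm:stab} deals with (T1). For a given frame $\Phi$, at most $e^{\psi(\eta)n^2}W(\Phi)$ colorings satisfy (T1), and $W(\Phi)\le\Lambda^{n^2/2}$. If (T2) fails, then~\eqref{eq:W} gives an extra factor $e^{-\delta\alpha^2n^2/2}$.

Suppose that (T3) fails for given $X$, $Y$ and $c$. Once we specify the edges of color $c$ between $X$ and $Y$, we may remove $c$ from the palettes of these pairs, which have size at least two. This gives an extra factor of at most
\[
\big(e^{\psi(\kappa)}(1-1/r)\big)^{|X||Y|}\le e^{-\sigma^2n^2/(2r)}.
\]
There are $e^{O(n)}$ choices for $\Phi$, $X$, $Y$ and $c$, so the lemma follows from the choice of $\eta$.
\end{proof}

The next lemma is a variant of~\cite[Lemma~2.6]{HLN}.

\begin{lemma}\label{lem:embed}
Let $\chi$ be typical and $i\le k$. For $a\in[i]$ let $X_a\subseteq V_{l_a}$ have size at least $\alpha n$, and for $a<b$ let $c_{ab}\in P(l_a,l_b)$. Then there is a clique on vertices $x_a\in X_a$, $a\in[i]$, with $\chi(x_ax_b)=c_{ab}$ for all $a<b$.
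\end{lemma}

\begin{proof}
Pass to pairwise disjoint subsets of size at least $\alpha n/(2k)$. By (T3), for each $b>1$, fewer than $\sigma n$ vertices of $X_1$ have fewer than $\kappa|X_b|$ neighbors in $X_b$ in color $c_{1b}$. Choose $x_1$ outside all these sets, replace each $X_b$ by the corresponding neighborhood of $x_1$, and repeat. All sets keep size at least $\kappa^k\alpha n/(2k)=k\sigma n$, so the process can be completed.
\end{proof}

We now show that a single wrong edge costs an exponential factor.

\begin{lemma}\label{lem:wrong}
Fix an optimal frame $\Phi$ and an edge $uv$ of $G$. The typical colorings $\chi$ with $\Phi(\chi)=\Phi$ in which $uv$ is wrong have at most $\Lambda^{2n}e^{-\xi n}$ different restrictions to the set of edges meeting $\{u,v\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be such a coloring. For a vertex $x$ and $l\in[j]$, let $L_x(l)$ be the set of colors that appear on at least $\alpha n$ edges between $x$ and $V_l$.

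\begin{claim}\label{claim}
If $\sum_l\omega(L_x(l))\le j\delta$, then there is $h\in[j]$ with $L_x(l)=P(h,l)$ for all $l$.
\end{claim}

To prove the claim, consider the list assignments on $K_k$ of the following form. One vertex represents $x$, and every other vertex $a$ has a label $l_a\in[j]$. The edge from $x$ to $a$ gets the list $L_x(l_a)$, and the edge $ab$ gets the list $P(l_a,l_b)$. No such assignment is rich. Otherwise, Lemma~\ref{lem:embed}, applied to the neighborhoods of $x$ in the selected colors, would give a copy of $K_k$ with at least $s$ colors.

Give the first $j$ vertices the labels $1,\dots,j$, and let vertex $j+1$ represent $x$. Steps $1,\dots,j-1$ cost nothing, and step $j$ is cheap. At any later step, each earlier vertex contributes at most $\delta$ on average over the $j$ possible labels of the new vertex. So we can choose the remaining labels to make all steps cheap. By Lemma~\ref{lem:greedy}, some step $j'\ge j$ is tight. This step contains a list of cost $j'\delta$, whereas all our lists cost at most $j\delta$. Hence $j'=j$. That is, there is $h$ with $|L_x(h)|=t_j$ and $L_x(l)=[r]$ for all $l\ne h$.

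Suppose that $L_x(h)\ne C$, so that $j\le k-2$. Choose new labels which split the vertices as equally as possible when $x$ is counted in class $h$, and for which this class contains another vertex. Since $k-1>j$, some edge inside a class avoids $x$ and has list $C$. By Lemma~\ref{lem:balanced} the assignment is rich. This contradiction proves the claim.

\smallskip
Say that lists $Q_1,\dots,Q_j$ \emph{describe} $x$ if, with at most $kr\alpha n$ exceptions in total, the edges from $x$ to $V_l$ have colors in $Q_l$. For example, the lists $L_x(l)$ describe $x$. Call $x$ \emph{poor} if it is described by lists of total cost greater than $j\delta$.

Suppose that $x\in V_g$ is not poor. Then Claim~\ref{claim} applies, and we show that $h=g$. Moving $x$ to $V_h$ would leave fewer than $r\alpha n$ wrong edges at $x$. By the choice of $\Phi(\chi)$, there are fewer than $r\alpha n$ wrong edges at $x$ already. If $h\ne g$, then the lists $Q_g=Q_h=C$, with $Q_l=[r]$ for all other $l$, describe $x$ and have total cost $2j\delta$. This is impossible. In particular, every vertex, poor or not, is described by lists of total cost at least $j\delta$.

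\smallskip\noindent\textbf{Case 1.} \emph{At least one of $u$ and $v$ is poor.} Specify lists describing $u$ and $v$ whose combined cost is at least $2j\delta+\eps_0$, and specify the exceptional edges with their colors. For each $w\in V_l$ there remain at most $q_l$ ways to color the edges from $w$ to $\{u,v\}$, where $q_l\ge1$ and
\begin{equation}\label{eq:q}
q_1\cdots q_j\le r^{2j}e^{-2j\delta-\eps_0}=\Lambda^{2j}e^{-\eps_0}.
\end{equation}

\smallskip\noindent\textbf{Case 2.} \emph{Neither $u$ nor $v$ is poor.} Let $u,v\in V_g$. Split $K_k$ into $j$ classes as equally as possible, with $u$ and $v$ in class $g$. Give $uv$ the list $\{\chi(uv)\}$, and give all other edges their palettes. As $\chi(uv)\notin C$, this assignment is rich by Lemma~\ref{lem:balanced}. Since $\chi$ is valid, Lemma~\ref{lem:embed} shows that there are $l\in[j]$ and $c,c'\in P(g,l)$ such that fewer than $\alpha n$ vertices $w\in V_l$ satisfy $\chi(uw)=c$ and $\chi(vw)=c'$.

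Specify $l$, $c$, $c'$ and these vertices, and specify the wrong edges at $u$ and $v$ with their colors. For any other $w\in V_l$ there remain at most $|P(g,l)|^2-1$ ways to color the edges from $w$ to $\{u,v\}$. This holds also if one of the two edges is absent or already specified, because $|P(g,l)|\ge2$. For $w\in V_h$ with $h\ne l$ there remain at most $\max\{|P(g,h)|,1\}^2$ ways. As $1-r^{-2}\le e^{-\eps_0}$, these numbers again satisfy~\eqref{eq:q}.

\smallskip
By (T2), the two cases together give at most
\[
O(1)\cdot e^{3\psi(kr\alpha)n}\big(\Lambda^{2j}e^{-\eps_0}\big)^{n/j+\alpha n}\le\Lambda^{2n}e^{-\xi n}
\]
restrictions, since $\alpha$ is small.
\end{proof}

Let $b_0=\lfloor\alpha n\rfloor$. A valid coloring $\chi$ is \emph{exceptional} if it is not typical, or if its wrong edges with respect to $\Phi(\chi)$ contain a matching of size $b_0$.

\begin{lemma}\label{lem:clean}
The graph $G$ has at most $\Lambda^{n^2/2}e^{-\Omega(n^2)}$ exceptional colorings, and at most $e^{-\Omega(n)}Z(n)$ valid colorings that follow no optimal frame.
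\end{lemma}

\begin{proof}
Fix an optimal frame $\Phi$ satisfying (T2), and consider the typical colorings with $\Phi(\chi)=\Phi$ that have a wrong edge. For each of them choose a largest matching of wrong edges subject to having size $b\le b_0$, and let $U$ be its vertex set. There are at most $n^{2b}$ possible matchings. For each, Lemma~\ref{lem:wrong} leaves at most $(\Lambda^{2n}e^{-\xi n})^b$ ways to color the edges meeting $U$.

For each $x\in U$, the pairs joining $x$ to $V(G)\setminus U$ contribute to $W(\Phi)$ a factor of at least $(\Lambda^j)^{n/j-\alpha n}r^{-2b}\ge\Lambda^nr^{-(k+2)\alpha n}$. If $b<b_0$, then $G-U$ has no wrong edge. So the number of colorings with a given $b<b_0$ is at most
\[
n^{2b}(\Lambda^{2n}e^{-\xi n})^b\,W(\Phi)\big(\Lambda^nr^{-(k+2)\alpha n}\big)^{-2b}\le W(\Phi)e^{-\xi bn/2}.
\]
If $b=b_0$, we also specify the wrong edges of $G-U$ and their colors. This costs a factor $e^{\psi(\eta)n^2}$, and gives at most $W(\Phi)e^{-\xi b_0n/4}$ colorings. Summing this last bound over all frames and using Lemma~\ref{lem:typical}, we obtain the first statement.

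Summing over $1\le b\le b_0$ instead gives $e^{-\Omega(n)}W(\Phi)$. For $j\in J^*\cap J$, the weights of the $j$-frames add up to $j!\,Z_j(n)$. For $j=k-1$ at most one frame occurs, and its weight is at most $Z_{k-1}(n)$. The colorings that are not typical are negligible by Lemma~\ref{lem:typical} and~\eqref{eq:Z}. This proves the second statement.
\end{proof}

\subsection{A fixed number of colors}

\begin{proof}[Proof of Theorem~\ref{thm:count}, and of Theorem~\ref{thm:main} with $n_0$ depending on $r$]
If $r<s$, then $r<r^*(k,s)$ and all colorings are valid, so $K_n$ is the unique extremal graph. Let $r\ge s$. A $(k-1)$-partite graph has at most $r^{\ex(n,K_k)}$ colorings, with equality only for $T_{k-1}(n)$. For any other $n$-vertex graph $G$, Lemma~\ref{lem:clean} gives
\begin{equation}\label{eq:final}
B(G)\le|\mathcal C_{r,\Pks}(G)|\le B(G)+o(Z(n)).
\end{equation}
Note that, for $j\in J$, the inequality $r\ge t_j^{(k-1)/(k-1-j)}$ is equivalent to $\frac1j\log\frac r{t_j}\ge\frac{\log r}{k-1}$, and equality holds in one if and only if it holds in the other.

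Suppose that $r<r^*(k,s)$. By~\eqref{eq:rstar}, either $k-1\notin J^*$, or some $j\in J^*\cap J$ has $t_j<j^2$. In the first case $r^{\ex(n,K_k)}\le\Lambda^{n^2/2}e^{-\Omega(n^2)}$. In both cases, \eqref{eq:Z} and Lemma~\ref{lem:B} give $r^{\ex(n,K_k)}=o(Z(n))$ and $B(K_n)=(1+o(1))Z(n)$. By~\eqref{eq:final} and Lemma~\ref{lem:B}, the graph $K_n$ has $(1+o(1))Z(n)$ valid colorings, and every other graph has at most $(\frac12+o(1))Z(n)$.

Suppose that $r\ge r^*(k,s)$. Then $k-1\in J^*$, and every $j\in J^*\cap J$ has $t_j\ge j^2$. If $t_j=j^2$, then $j\ge2$. So~\eqref{eq:Z} gives $Z_j(n)=o(r^{\ex(n,K_k)})$ for all these $j$, and $Z(n)=(1+o(1))r^{\ex(n,K_k)}$. By~\eqref{eq:final} and Lemma~\ref{lem:B}, a graph that is not $(k-1)$-partite has $o(r^{\ex(n,K_k)})$ valid colorings. Hence $T_{k-1}(n)$ is the unique extremal graph.

In both cases $c_{r,\Pks}(n)=(1+o(1))Z(n)$. The last assertion of Theorem~\ref{thm:count} now follows from Lemma~\ref{lem:clean}.
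\end{proof}

\subsection{A large number of colors}

It remains to make $n_0$ independent of $r$. We do this by writing each color as a word over a fixed alphabet.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Fix $k$ and $s$, and let $\rho=r^*(k,s)+1$. In this proof, the constants $\Lambda$, $\xi$, $\alpha$ and the word ``exceptional'' refer to $\rho$-colorings. For these we have $J^*=\{k-1\}$ and $\Lambda=\rho^{(k-2)/(k-1)}$. Write $E=\ex(n,K_k)$. There is $\gamma>0$ such that, for large $n$, every $n$-vertex graph has at most $\rho^E$ valid $\rho$-colorings, of which at most $\rho^Ee^{-\gamma n^2}$ are exceptional. Put $\theta=\xi/(8\log\rho)<1$. As $\alpha$ is small, we have $(2\theta+4\alpha)\log\rho\le\xi/2$.

Given $r$, let $a$ be the integer with $r\le\rho^a<\rho r$, and regard $[r]$ as a subset of $[\rho]^a$. A valid $r$-coloring is determined by its $a$ coordinates, and each coordinate is a valid $\rho$-coloring. Let $G$ be an $n$-vertex graph that is not $(k-1)$-partite. We show that $G$ has fewer than $r^E$ valid $r$-colorings once $a$ and $n$ both exceed a constant that depends only on $k$ and $s$.

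The number of valid $r$-colorings with at least $\theta a$ exceptional coordinates is at most
\[
2^ae^{-\gamma\theta an^2}\rho^{aE}\le2^a\big(\rho e^{-\gamma\theta a}\big)^{n^2}r^E<r^E/2.
\]

Now consider the others, assuming that there are any. All valid $\rho$-colorings of $G$ have the same frame $\Phi(\chi)$, and their wrong edges are exactly the edges inside its classes. Take a maximal matching of these edges, with $b$ edges and vertex set $U$. Then $1\le b<b_0$, because $G$ is not $(k-1)$-partite and some valid $\rho$-coloring is not exceptional.

On the edges meeting $U$, a non-exceptional coordinate has at most $(\Lambda^{2n}e^{-\xi n})^b$ possible restrictions, by Lemma~\ref{lem:wrong}, and an exceptional one has at most $\rho^{2nb}$. Since $\Lambda^{2}e^{-\xi}\ge1$ and $\Lambda^a\le\rho\,r^{(k-2)/(k-1)}$, these edges can be colored in at most
\[
2^a\Big(\rho^2\,r^{2\frac{k-2}{k-1}}\,e^{-\xi a}\rho^{2\theta a}\Big)^{bn}
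\]
ways. The graph $G-U$ is $(k-1)$-partite. As $\ex(m,K_k)-\ex(m-1,K_k)\ge\frac{k-2}{k-1}(m-1)$ for all $m$, it has at most $E-2b\frac{k-2}{k-1}n+4b^2$ edges. Using $r^{4b^2}\le\rho^{4\alpha abn}$, we see that the number of colorings under consideration is at most
\[
r^E\,2^a\big(\rho^2e^{-\xi a}\rho^{(2\theta+4\alpha)a}\big)^{bn}\le r^E\,2^a\big(\rho^2e^{-\xi a/2}\big)^{bn}<r^E/2.
\]

So one value of $n_0$ works for all large $r$. For each $k$ only finitely many pairs $(s,r)$ remain, and these were treated in the previous subsection.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

We first evaluate the threshold in the cases announced in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Write $\ell=k-1-j$. By~\eqref{eq:rstar} we have to maximize $t_j^{1/\ell}$ over $j\in J$. First let $s=\binom k2$, so that
\[
t_j=\sum_{m\ge0}(\ell+1-mj)_+-1\le\ell(\ell+3)/2.
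\]
If $j\ge k/2$, then $t_j=\ell$. We have $\ell^{1/\ell}\le3^{1/3}\approx1.442$, with equality only for $\ell=3$.

Let $k\ge15$. If $\ell\ge13$, then $t_j\le\ell(\ell+3)/2<3^{\ell/3}$. For fixed $\ell\le12$, the value of $t_j$ does not increase with $k$. At $k=15$ it is $\ell$ for $\ell\le6$, and it is $8,11,14,20,29,48$ for $\ell=7,\dots,12$. All these values are less than $3^{\ell/3}$, except at $\ell=3$. So the maximum is attained only by $j=k-4$, for which $t_j=3<j^2$.

For $k\le4$ we have $J=\{1\}$. For $5\le k\le14$, direct evaluation gives the following values, rounded to two decimals.
\begin{center}\small
\begin{tabular}{|c|cccccccccc|}\hline
$k$&5&6&7&8&9&10&11&12&13&14\\\hline
$t_1^{1/(k-2)}$&2.08&1.93&1.82&1.73&1.66&1.60&1.56&1.52&1.48&1.45\\
$\max_{2\le j<k/2}t_j^{1/\ell}$&1.73&1.71&1.68&1.62&1.57&1.52&1.49&1.45&1.43&1.40\\\hline
\end{tabular}
\end{center}
So the maximum is attained only by $j=1$. This remains true for smaller $s\ge3$, because for $j\ge2$ the difference
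\[
\frac{\log(A(k,1)-d)}{k-2}-\frac{\log(A(k,j)-d)}{k-1-j}
\]
increases with $d$ as long as it is defined.
\end{proof}

Question~2 of~\cite{HLN} asks whether
\begin{equation}\label{eq:Q2}
|\mathcal C_{r,\Pks}(K_n)|=\Big(\binom r{s-1}+o(1)\Big)(s-1)^{\binom n2}
\end{equation}
for all $r\ge s\ge3$. By Theorems~\ref{thm:main} and~\ref{thm:count}, this holds whenever $J^*=\{1\}$. The lower bound in~\cite{CLZ} shows that it fails in the rainbow case for $k\ge4$ and large $r$. In fact~\eqref{eq:Q2} can fail even when $K_n$ is extremal. For instance, if $(k,s,r)=(15,105,168)$, then $J^*=\{11\}$. Almost every valid coloring of $K_n$ then has eleven classes, with only three colors used inside them.

Cao, Lu and Zhang~\cite{CLZ} determined the exponential growth rate of the number of $r$-colorings of $K_n$ with no rainbow $K_k$ for $r\le(s-1)^{s/(s-2)}$, where $s=\binom k2$. Our results show that their lower bound gives the correct rate for all $s\le r<r^*(k,s)$. For larger $r$, where $K_n$ is no longer extremal, our method does not in general determine this rate.

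\begin{question}
Is it true for all $r\ge s$ that
\[
\lim_{n\to\infty}\frac{\log|\mathcal C_{r,\Pks}(K_n)|}{\binom n2}=\max_{j\colon t_j\ge1}\Big\{\Big(1-\frac1j\Big)\log r+\frac1j\log t_j\Big\}\,?
\]
\end{question}

Some lower bound on $n$ is needed in Theorem~\ref{thm:main}. For example, if $n=k$, $s=\binom k2$ and $r$ is large, then $K_k$ has $(\binom s2+o(1))r^{s-1}$ valid colorings, while $T_{k-1}(k)$ has only $r^{s-1}$. Our proof uses the Regularity Lemma and gives no reasonable value of $n_0(k)$.

\begin{question}
How fast does the least admissible value of $n_0(k)$ grow?
\end{question}

\end{document}
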